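\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{example}{Example}
\newcommand{\F}{{\mathbb F}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title{Conjugate Cubic Series and Bounded Partial Quotients\\
in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Laurent series roots of an irreducible cubic equation in
characteristic two need not agree on whether their partial quotients are
bounded. Our example is defined over $\F_4(t)$. One root has all its partial
quotients of degree at most two, and the other two have approximation
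exponent $5/2$. The first assertion follows from a trace criterion for
cubics whose coefficients are linear in $t$. Over a large finite field, the
criterion gives bounded partial quotients for about half the members of the
general two-parameter family. The trace arises from a three-term Pl\"ucker
relation among Wronskians. We do not settle the question for cubics with
coefficients in $\F_2[t]$.
\end{abstract}

\section{Introduction}
\label{sec_intro}

The equation
\begin{equation}
\label{eq_bs}
t\,\theta^3+\theta+t=0
\end{equation}
has exactly one solution in $\F_2((1/t))$. Baum and Sweet proved that the
partial quotients in its continued fraction have degree at most
two~\cite{BS}. This was the first algebraic series of degree greater than
two known to have bounded partial quotients.

Mills and Robbins later found the expansion explicitly, along with examples
in odd characteristic~\cite{MR}. Further families are due to
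Lasjaunias~\cite{La} and to Lasjaunias and Ruch~\cite{LR}. The work closest
to ours is Robbins's computer survey of cubic equations whose coefficients,
like those of~(\ref{eq_bs}), lie in $\F_2[t]$ and have degree at most
one~\cite{Ro}. He allowed the roots to have coefficients in finite
extensions of $\F_2$, and reported three essentially different cases with
bounded partial quotients. He also made empirical observations on how the
different roots of one cubic are related.

The most basic question of this kind is whether boundedness passes from one
root to the others. We show here that it does not. Write
$\F_4=\{0,1,\w,\w^2\}$. The irreducible cubic
\begin{equation}
\label{eq_example}
t\,\theta^3+\w t\,\theta^2+(t+1)(\theta+1)=0
\end{equation}
has one root in $\F_4((1/t))$, whose partial quotients have degree at most
two. Its other roots lie in $\F_{16}((1/t))$, and their partial quotients
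are unbounded.

The example belongs to the family
\begin{equation}
\label{eq_family}
t\,\theta^3+at\,\theta^2+(\sigma t+1)(\theta+1)=0,
\qquad a\neq0,1,\quad \sigma\neq0,
\end{equation}
which is a normal form for the general cubic with linear coefficients in
characteristic two. Our main theorem says that a root with unbounded partial
quotients must have a solution of
$$
\mu^2+\mu=\frac{a^3}{(1+a)^4}
$$
in every finite field that contains $a$, $\sigma$ and its coefficients.
Different roots can have different coefficient fields, and this is how they
come to behave differently.

The results have two limits. Our example needs the constant $\w$, so it
leaves open the case of coefficients in $\F_2[t]$, which is the setting of
Robbins's survey. Also, our criterion for boundedness is sufficient, and we
do not know whether it is necessary.

In Section~\ref{sec_descent} we reduce the problem to the existence of
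rational approximations of one special shape. The method, a Wronskian
estimate combined with descent along the Frobenius map, goes back to
Osgood~\cite{Os}, Voloch~\cite{Vo} and de~Mathan~\cite{dM}.
Section~\ref{sec_plucker} contains two local computations with higher
Wronskians, and in Section~\ref{sec_main} we combine them to prove the
criterion. The idea of seeking an obstruction by working over the field of
fourth powers comes from the study of tamely ramified maps by Sugiyama and
Yasuda~\cite{SY} and by Kedlaya, Litt and Witaszek~\cite{KLW}, though our
proofs do not use their theorems. Equation~(\ref{eq_example}) is treated in
Section~\ref{sec_conj}.

\section{Cubics with linear coefficients}
\label{sec_descent}

Throughout, $k$ is a finite field of characteristic two and
$\Tr\colon k\to\F_2$ is its trace. Fix $a,\sigma\in k$ with $a\neq0,1$ and
$\sigma\neq0$. We work in the coordinate
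$$
s=\sigma+1/t,
$$
so that $k(t)=k(s)$ and $k((1/t))=k((s+\sigma))$. We write $\ord$ for the
order of vanishing at $s=\sigma$. A prime denotes $d/ds$, and values of
rational functions always refer to the coordinate $s$.
Equation~(\ref{eq_family}) becomes
\begin{equation}
\label{eq_s}
\theta\,(\theta^2+s)=a\theta^2+s .
\end{equation}

This equation is linear in $s$, with the coprime coefficients $\theta+1$ and
$\theta^2(\theta+a)$. It is therefore irreducible over $\bar k(s)$. At
$s=\sigma$ it reduces to
$$
b^3+ab^2+\sigma b+\sigma=0 .
$$
Every solution $b$ of the reduced equation satisfies
\begin{equation}
\label{eq_b}
b\neq0,1,a \qquad\mbox{and}\qquad b^2\neq\sigma .
\end{equation}
Indeed, the left side takes the values $\sigma$, $1+a$ and $\sigma(1+a)$ at
$0$, $1$ and $a$, and it equals $\sigma(1+a)$ when $b^2=\sigma$. The
derivative with respect to $b$ is $b^2+\sigma$, so the three solutions are
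distinct. By Hensel's lemma, each is the constant term of exactly one power
series solution of~(\ref{eq_s}), and that series has coefficients in $k(b)$.

It is convenient to take $a$ and $b$ as the parameters.

\begin{defn}
Let $a\in k\setminus\{0,1\}$ and $b\in k\setminus\{0,1,a\}$, and put
$\sigma=b^2(b+a)/(b+1)$. We write $\theta_{a,b}\in k[[1/t]]$ for the root
of~(\ref{eq_family}) with constant term $b$.
\end{defn}

\begin{remark}
An irreducible cubic whose coefficients are linear in $t$, and not all
constant, expresses $t$ as a rational function of $\theta$ of degree three.
In characteristic two, a general such function has two ramification points,
both of index two, with finite branch values. Over $\bar k$ we may move the
ramification points to $0$ and $\infty$, and the remaining point in the
fibre of $\infty$ to $1$. Choose the coordinate $s$ on the target so that
the two branch values are $0$ and $\infty$. After scaling $s$, the map is
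$s=\theta^2(\theta+a)/(\theta+1)$. This is the sense in
which~(\ref{eq_family}) is a normal form.
\end{remark}

From now on $\theta=\theta_{a,b}$. Let $r=P/Q\in k(s)$ be nonzero, with $P$
and $Q$ coprime in $k[s]$. Its degree $\deg r=\max(\deg P,\deg Q)$ is the
same in the coordinates $s$ and $t$. We measure the quality of the
approximation by
$$
m(r)=\ord(\theta-r).
$$
We need two standard facts about continued fractions. If $r$ is a convergent
of $\theta$, then the next partial quotient has degree $m(r)-2\deg r$. If
$m(r)>2\deg r$, then $r$ is a convergent. The {\em approximation exponent}
of $\theta$ is
$$
\nu(\theta)=\limsup_{\deg r\to\infty}\frac{m(r)}{\deg r}\geq2 ,
$$
and it equals $2$ when the partial quotients are bounded.

Equation~(\ref{eq_s}) says that $\theta$ is fixed by the map
$$
\Phi(r)=\frac{ar^2+s}{r^2+s}.
$$
We replace $2\deg r$ by a height adapted to this map:
$$
h(r)=1+\deg(r^2/s).
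$$
The numerator and denominator of $P^2/(sQ^2)$ have the common factor $s$ if
$P(0)=0$, and are coprime otherwise. Hence
\begin{equation}
\label{eq_height}
h(r)=2\deg r+2-\delta_0-\delta_\infty ,
\end{equation}
where $\delta_0=1$ if $r(0)=0$, $\delta_\infty=1$ if $r(\infty)=\infty$, and
each is zero otherwise.

\begin{lem}
\label{lem_double}
If $m(r)>0$, then $m(\Phi(r))=2m(r)$ and $h(\Phi(r))=2h(r)$.
\end{lem}

\begin{proof}
We have
$$
\theta-\Phi(r)=\frac{(1+a)\,s\,(\theta+r)^2}{(\theta^2+s)(r^2+s)} .
$$
Both factors in the denominator take the nonzero value $b^2+\sigma$ at
$\sigma$. This proves the first equality.

For the second, $\Phi(r)$ is the image of $r^2/s$ under the invertible map
$x\mapsto(ax+1)/(x+1)$, so $\deg\Phi(r)=h(r)-1$. The function $r^2/s$ has
odd order at $0$ and at $\infty$, so at each of these points it has a zero
or a pole. There $\Phi(r)$ takes the value $1$ or $a$. Thus
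$\delta_0=\delta_\infty=0$ for $\Phi(r)$, and~(\ref{eq_height}) gives
$h(\Phi(r))=2h(r)$.
\end{proof}

A single $r$ with $m(r)>h(r)$ therefore produces unbounded partial
quotients. We now identify the approximations from which all such $r$ arise.

\begin{defn}
An {\em extremal approximation} of degree $n$ is a fraction $r=P/Q\in k(s)$
in lowest terms such that $P$ is monic of degree $n$ and
$$
P(0)=0,\qquad \deg Q<n,\qquad m(r)=2n+1 .
$$
By~(\ref{eq_height}), it has $h(r)=2n$.
\end{defn}

To any $r=P/Q$ in lowest terms with $m(r)>0$ we attach the polynomials
$$
X=s(P+Q),\qquad Y=P+aQ,\qquad W=X'Y+XY' .
$$
Since $r(\sigma)=b\neq a$, neither $Q$ nor $Y$ vanishes at $\sigma$.
Expanding gives
\begin{equation}
\label{eq_W}
W=(P+Q)(P+aQ)+(1+a)\,s\,(P'Q+PQ'),
\end{equation}
so $\deg W\leq2\deg r$. By~(\ref{eq_s}),
\begin{equation}
\label{eq_first}
X+\theta^2Y=(\theta^2+s)(P+\theta Q),
\end{equation}
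and the right side has order $m(r)$. The derivative of $\theta^2$ is zero,
so $W$ is unchanged if we replace $X$ by $X+\theta^2Y$. It follows that
\begin{equation}
\label{eq_ordW}
\ord W\geq m(r)-1 .
\end{equation}
If $r$ is extremal of degree $n$, then~(\ref{eq_W}) shows that $W$ is monic
of degree $2n$, and so
\begin{equation}
\label{eq_Wext}
W=(s+\sigma)^{2n}.
\end{equation}

\begin{prop}
\label{prop_descent}
If $\theta$ has no extremal approximation, then all its partial quotients
have degree at most two. Otherwise $\nu(\theta)=2+1/n$, where $n$ is the
least degree of an extremal approximation, and $n\geq2$.
\end{prop}

\begin{proof}
We claim that every $r$ with $m(r)>h(r)$ has the form $\Phi^j(r_0)$, with
$j\geq0$ and $r_0$ extremal. We use induction on $m(r)$.

Suppose first that $W\neq0$. Then~(\ref{eq_W}) and~(\ref{eq_ordW}) give
$m(r)\leq2\deg r+1$. Comparing with~(\ref{eq_height}), we find that
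$\delta_0=\delta_\infty=1$ and $m(r)=2\deg r+1$. So $r$ is itself extremal.

Suppose next that $W=0$. Then $X/Y$ has derivative zero. As $k$ is perfect,
$X/Y=\rho^2$ for some $\rho\in k(s)$. The relation $\rho^2(r+a)=s(r+1)$ says
that $r=\Phi(\rho)$, and~(\ref{eq_first}) gives $m(\rho)=m(r)/2>0$. By
Lemma~\ref{lem_double} we have $m(\rho)>h(\rho)$, and the induction
hypothesis applies to $\rho$. This proves the claim.

If there is no extremal approximation, then
$m(r)\leq h(r)\leq2\deg r+2$ for every $r$, which is the first assertion.
Otherwise the claim and Lemma~\ref{lem_double} give
$$
m(r)\leq\Bigl(1+\frac1{2n}\Bigr)h(r)
$$
for every $r$, with equality for all iterates of an extremal approximation
of degree $n$. Since $0\leq h(r)-2\deg r\leq2$, we get $\nu(\theta)=2+1/n$.

Finally, for an extremal approximation of degree $n$, the polynomial
\begin{equation}
\label{eq_F}
F(P,Q)=P^3+aP^2Q+sPQ^2+sQ^3
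\end{equation}
has degree $3n$. It is divisible by $s$, because $P$ is. It is divisible by
$(s+\sigma)^{2n+1}$, because $P+\theta Q$ divides it in $k[[s+\sigma]]$.
Hence $3n\geq2n+2$.
\end{proof}

\section{Pl\"ucker relations for Wronskians}
\label{sec_plucker}

So far we have used only the first derivative, which treats squares as
constants. To learn more about an extremal approximation we use the Hasse
derivatives $D_i$, defined on $k[s]$ by
$$
f(s+x)=\sum_{i\geq0}(D_if)(s)\,x^i .
$$
They satisfy $D_i(s+c)^j=\binom ji(s+c)^{j-i}$ for every constant $c$, and
so they extend to $k[[s+\sigma]]$. For $i\leq3$ the parity of $\binom ji$
depends only on $j$ modulo $4$. Consequently
\begin{equation}
\label{eq_linear}
D_i(g^4f)=g^4D_if\qquad(0\leq i\leq3)
\end{equation}
for all $f,g\in k[[s+\sigma]]$.

Given $U,V\in k[s]$, form the $4\times2$ matrix with rows $(D_iU,D_iV)$ for
$0\leq i\leq3$, and denote its maximal minors by
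$$
[ij]=D_iU\,D_jV+D_jU\,D_iV .
$$
The minor $[01]$ is the usual Wronskian. The six minors satisfy the
three-term Pl\"ucker relation, which in characteristic two reads
\begin{equation}
\label{eq_plucker}
[01][23]+[02][13]+[03][12]=0 .
\end{equation}
We need the behaviour of $[01]$ and $[02]$ at two points.

\begin{lem}
\label{lem_sigma}
Suppose that $V(\sigma)\neq0$ and that $\ord(U+g^4V)=2n+1$ for some
$g\in k[[s+\sigma]]$ and $n\geq1$. Then
$$
\frac{[02]}{[01]}+\frac n{s+\sigma}
$$
is regular at $\sigma$.
\end{lem}

\begin{proof}
By~(\ref{eq_linear}), replacing $U$ by $U+g^4V$ is a column operation, so it
changes no minor. Let $e(s+\sigma)^{2n+1}$ be the lowest term of $U+g^4V$.
Then
\begin{align*}
[01]&=eV(\sigma)(s+\sigma)^{2n}+O\bigl((s+\sigma)^{2n+1}\bigr),\\
[02]&=\tbinom{2n+1}2\,eV(\sigma)(s+\sigma)^{2n-1}
      +O\bigl((s+\sigma)^{2n}\bigr).
\end{align*}
The lemma follows, since $\binom{2n+1}2\equiv n\pmod2$.
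\end{proof}

\begin{lem}
\label{lem_zero}
Suppose that $U=u_2s^2+u_3s^3+\cdots$ and $V=v_0+v_1s+v_2s^2+\cdots$. Then
there are $c,d_0,d_2\in k$, with $d_0=u_2v_0$, such that
$$
[01]=cs^2+O(s^3),\qquad [02]=d_0+cs+d_2s^2+O(s^3).
$$
If $c\neq0$, then $d_0d_2/c^2=\lambda^2+\lambda$ for some $\lambda\in k$.
\end{lem}

\begin{proof}
We have $D_1U=u_3s^2+O(s^4)$ and $D_2U=u_2+u_3s+O(s^4)$. Multiplying out
gives the two expansions with
$$
c=u_3v_0+u_2v_1,\qquad d_0=u_2v_0,\qquad d_2=u_3v_1 ;
$$
the term $u_2v_2s^2$ occurs twice in $[02]$ and cancels. In terms of the
values of the minors at $s=0$, this says that
$$
[01]=0,\qquad [03]+[12]=c,\qquad [02]=d_0,\qquad [13]=d_2 .
$$
Relation~(\ref{eq_plucker}) at $s=0$ is therefore
$d_0d_2=[03]\,([03]+c)$, and we take $\lambda=[03]/c$.
\end{proof}

\section{Main Theorem}
\label{sec_main}

We can now exclude extremal approximations of all degrees at once.

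\begin{thm}[Main Theorem]
\label{thm_main}
Let $k$ be a finite field of characteristic two, and let
$a\in k\setminus\{0,1\}$ satisfy
$$
\Tr\frac{a^3}{(1+a)^4}=1 .
$$
Then for every $b\in k\setminus\{0,1,a\}$, all partial quotients of the
cubic series $\theta_{a,b}$ have degree at most two.
\end{thm}

The hypothesis is simpler in terms of $e=1/(1+a)$. We have
$a^3/(1+a)^4=e+e^2+e^3+e^4$, so the condition is
\begin{equation}
\label{eq_e}
\Tr(e^3+e)=1 .
\end{equation}

\begin{example}
Take $k=\F_8$. An element $e\neq0,1$ satisfies $e^3+e=1$ or
$e^3+e=e^2+e+1$, and in both cases~(\ref{eq_e}) holds. So all thirty series
$\theta_{a,b}$ with $a,b\in\F_8$ have bounded partial quotients.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose that $P/Q\in k(s)$ is an extremal approximation of degree $n$. By
Proposition~\ref{prop_descent}, it suffices to deduce that the trace is
zero. With $X$, $Y$ and $W$ as in Section~\ref{sec_descent}, put
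$$
U=s^2(X+Y),\qquad V=X+a^2Y .
$$
These are monic polynomials of degrees $n+3$ and $n+1$.
By~(\ref{eq_Wext}), their Wronskian is
\begin{equation}
\label{eq_01}
[01]=(1+a^2)\,s^2\,W=(1+a^2)\,s^2(s+\sigma)^{2n}.
\end{equation}
The rational function $R=[02]/[01]$ therefore has no finite poles other than
$0$ and $\sigma$. We determine it completely, in terms of the constants
$$
\alpha=\frac{a^3}{1+a^2},\qquad \beta=\frac1{1+a^2}.
$$

First consider the point $\sigma$. Squaring~(\ref{eq_s}) gives
$\theta^2(\theta^4+s^2)=a^2\theta^4+s^2$. Together with~(\ref{eq_first}),
this yields
$$
U+\theta^4V=(\theta^4+s^2)(X+\theta^2Y)=(\theta^2+s)^3(P+\theta Q),
$$
which has order $2n+1$. Also $X(\sigma)=b^2Y(\sigma)$, so
$V(\sigma)=(a+b)^2Y(\sigma)\neq0$. By Lemma~\ref{lem_sigma}, the polar part
of $R$ at $\sigma$ is $n/(s+\sigma)$.

Next consider $\infty$. The polynomial $[02]$ has degree at most $2n+2$, and
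its coefficient of $s^{2n+2}$ is $\binom{n+3}2+\binom{n+1}2$. The two
binomial coefficients differ by $2n+3$, so this coefficient is $1$ in $k$.
Comparing with~(\ref{eq_01}) gives $R(\infty)=\beta$.

At $0$ we apply Lemma~\ref{lem_zero}. Since $P(0)=0$, we have $Q(0)\neq0$
and
$$
X(0)=0,\qquad Y(0)=aQ(0),\qquad W(0)=aQ(0)^2 .
$$
The constants of the lemma are thus
$$
c=(1+a^2)\,a\,Q(0)^2\neq0,\qquad d_0=a^2Y(0)^2=a^4Q(0)^2,
$$
so $d_0/c=\alpha$. By~(\ref{eq_01}),
$[01]=cs^2\bigl(1+ns^2/\sigma^2+O(s^4)\bigr)$. Hence
\begin{equation}
\label{eq_Rlocal}
R=\frac\alpha{s^2}+\frac1s+\Bigl(\frac{d_2}c+\frac{n\alpha}{\sigma^2}\Bigr)
  +O(s).
\end{equation}

A rational function is determined by its polar parts and its value at
$\infty$, so
\begin{equation}
\label{eq_R}
R=\frac\alpha{s^2}+\frac1s+\frac n{s+\sigma}+\beta .
\end{equation}
Comparing the constant terms of~(\ref{eq_Rlocal}) and~(\ref{eq_R}) at $s=0$
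gives
$$
\frac{d_2}c=\beta+\frac n\sigma+\frac{n\alpha}{\sigma^2}.
$$
We multiply by $d_0/c=\alpha$ and use the last assertion of
Lemma~\ref{lem_zero}. Since $n^2=n$ in $k$, the result is
$$
\lambda^2+\lambda
 =\alpha\beta+\frac{n\alpha}\sigma+\Bigl(\frac{n\alpha}\sigma\Bigr)^2
$$
for some $\lambda\in k$. The element $\mu=\lambda+n\alpha/\sigma$ of $k$
then satisfies
$$
\mu^2+\mu=\alpha\beta=\frac{a^3}{(1+a)^4},
$$
and so the right side has trace zero.
\end{proof}

Bounded partial quotients are therefore common in this family.

\begin{cor}
Let $q\geq4$ be a power of two. Among the $(q-2)(q-3)$ pairs $(a,b)$ over
$\F_q$, at least $(q/2-\sqrt q)(q-3)$ give a series $\theta_{a,b}$ whose
partial quotients all have degree at most two.
\end{cor}

\begin{proof}
Weil's bound for a polynomial of degree three says that
$S=\sum_{e\in\F_q}(-1)^{\Tr(e^3+e)}$ satisfies $|S|\leq2\sqrt q$.
Equation~(\ref{eq_e}) has $(q-S)/2$ solutions, and neither $0$ nor $1$ is
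among them. Each solution gives one value of $a$, and each $a$ allows $q-3$
values of $b$.
\end{proof}

\begin{remark}
The quantity $R'+R^2$ is a form of the Schwarzian derivative of $U/V$ in
characteristic two, and is essentially the symbol introduced in~\cite{SY}.
In~\cite{SY} and~\cite{KLW}, the existence of a function with prescribed
symbol is governed by a conic. Lemma~\ref{lem_zero} plays the part of a
local solvability condition for that conic. It is useful here because the
degree $n$ enters~(\ref{eq_R}) only through one residue, whose contribution
has trace zero.
\end{remark}

\section{Conjugate roots}
\label{sec_conj}

Every element of $k$ has trace zero when regarded as an element of the
quadratic extension of $k$. So if a cubic~(\ref{eq_family}) has just one
root over $k$, the Main Theorem may apply to that root, but it never applies
to the other two. Their partial quotients can indeed be unbounded.

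\begin{thm}
\label{thm_conj}
The cubic
$$
t\,\theta^3+\w t\,\theta^2+(t+1)(\theta+1)
$$
is irreducible over $\overline{\F}_2(t)$ and has three roots in
$\F_{16}[[1/t]]$. One of them lies in $\F_4[[1/t]]$ and has all its partial
quotients of degree at most two. The other two have approximation exponent
$5/2$, and in particular their partial quotients are unbounded.
\end{thm}

\begin{proof}
This is the case $a=\w$, $\sigma=1$ of~(\ref{eq_family}), so irreducibility
was shown in Section~\ref{sec_descent}. The reduced equation is
$$
b^3+\w b^2+b+1=(b+\w^2)(b^2+b+\w)=0 .
$$
The root $\theta_{\w,\w^2}$ is defined over $\F_4$. Here $a^3/(1+a)^4=\w$,
whose trace from $\F_4$ is $\w+\w^2=1$. Theorem~\ref{thm_main} therefore
applies to this root.

Now let $b\in\F_{16}$ be either solution of $b^2+b=\w$. Put $p=1/b$ and
$$
P=s(s+p),\qquad Q=bs+\w .
$$
We claim that the polynomial~(\ref{eq_F}) is
\begin{equation}
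\label{eq_identity}
F(P,Q)=s\,(s+1)^5=s\,(s^5+s^4+s+1).
\end{equation}
To check this, note that
$$
b^2=b+\w,\quad b^3=\w^2b+\w,\quad p=\w^2b+\w^2,\quad
p^2=\w b+1,\quad p^3=\w^2b+1 .
$$
The quotient
$$
F(P,Q)/s=s^2(s+p)^3+\w s(s+p)^2Q+s(s+p)Q^2+Q^3
$$
is monic of degree five, and its other coefficients are
$$
\begin{array}{lll}
s^4: & p+\w b+b^2 & =1,\\[2pt]
s^3: & p^2+\w^2+b+b^3 & =0,\\[2pt]
s^2: & p^3+\w p+\w^2+\w b^2 & =0,\\[2pt]
s^1: & \w^2(p^2+p+b) & =1,\\[2pt]
s^0: & \w^3 & =1.
\end{array}
$$
This proves~(\ref{eq_identity}).

The polynomials $P$ and $Q$ are coprime, since the root $\w p$ of $Q$ is
neither $0$ nor $p$. At $s=1$ the fraction $r=P/Q$ takes the value
$$
\frac{1+p}{b+\w}=\frac{\w^2b+\w}{b+\w}=b .
$$
Now $F(P,Q)/Q^3$ is the product of the differences between $r$ and the three
roots of the cubic. Those roots have distinct constant terms, so only the
factor $r-\theta_{\w,b}$ vanishes at $s=1$. By~(\ref{eq_identity}) it
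vanishes to order five. Hence $r$ is an extremal approximation to
$\theta_{\w,b}$ of degree two, the least possible degree, and
Proposition~\ref{prop_descent} gives $\nu(\theta_{\w,b})=5/2$.
\end{proof}

By Proposition~\ref{prop_descent}, every exponent in the
family~(\ref{eq_family}) lies between $2$ and $5/2$. The roots of this one
equation attain both ends of the range.

\begin{example}
We can follow the proof of Theorem~\ref{thm_main} through the approximation
just found. It has
$$
U=\w^2s^2+(b+1)s^3+\cdots,\qquad V=\w+\w^2b\,s+\cdots,
$$
so $c=\w$ and $\mu=\lambda=b+1$. As predicted, $\mu^2+\mu=\w$, an equation
that is solvable in $\F_{16}$ and not in $\F_4$.
\end{example}

Multiplying the cubic of Theorem~\ref{thm_conj} by its conjugate under
$\w\mapsto\w^2$ gives an irreducible sextic over $\F_2(t)$ that has roots of
both kinds. We have not found a cubic over $\F_2(t)$ with this property. The
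family~(\ref{eq_family}) cannot supply one, since it requires $a\neq0,1$.

\begin{question}
Suppose that an irreducible cubic with coefficients in $\F_2[t]$ has three
Laurent series roots over $\overline{\F}_2$, and that one of them has
bounded partial quotients. Must the other two have bounded partial quotients
as well?
\end{question}

\begin{question}
Let $k=\F_2(a,b)$, and suppose that $\Tr\bigl(a^3/(1+a)^4\bigr)=0$. Must the
partial quotients of $\theta_{a,b}$ be unbounded?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS}
L.~E.~Baum and M.~M.~Sweet,
Continued fractions of algebraic power series in characteristic~2,
{\em Ann. of Math.} {\bf 103} (1976), 593--610.

\bibitem{KLW}
K.~S.~Kedlaya, D.~Litt and J.~Witaszek,
Tame and wild refinements of Belyi's theorem,
{\em J. Number Theory} {\bf 250} (2023).

\bibitem{La}
A.~Lasjaunias,
Continued fractions for algebraic formal power series over a finite base
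field, {\em Finite Fields Appl.} {\bf 5} (1999), 46--56.

\bibitem{LR}
A.~Lasjaunias and J.-J.~Ruch,
Algebraic and badly approximable power series over a finite field,
{\em Finite Fields Appl.} {\bf 8} (2002), 91--107.

\bibitem{dM}
B.~de~Mathan,
Approximation exponents for algebraic functions in positive characteristic,
{\em Acta Arith.} {\bf 60} (1992), 359--370.

\bibitem{MR}
W.~H.~Mills and D.~P.~Robbins,
Continued fractions for certain algebraic power series,
{\em J. Number Theory} {\bf 23} (1986), 388--404.

\bibitem{Os}
C.~F.~Osgood,
Effective bounds on the ``Diophantine approximation'' of algebraic functions
over fields of arbitrary characteristic and applications to differential
equations, {\em Indag. Math.} {\bf 37} (1975), 105--119.

\bibitem{Ro}
D.~P.~Robbins,
Cubic Laurent series in characteristic 2 with bounded partial quotients,
arXiv:math/9903092.

\bibitem{SY}
Y.~Sugiyama and S.~Yasuda,
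Belyi's theorem in characteristic two,
{\em Compos. Math.} {\bf 156} (2020), 325--339.

\bibitem{Vo}
J.~F.~Voloch,
Diophantine approximation in positive characteristic,
{\em Period. Math. Hungar.} {\bf 19} (1988), 217--225.

\end{thebibliography}

\end{document}
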